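\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\rr}{\mathbf{r}}
\newcommand{\dd}{\text{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{Critical temperature of an interacting Bose gas in a combined trap:
Beyond mean-field theory, from shallow lattices to decoupled layers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the critical temperature $T_c$ of a weakly repulsive Bose gas held by
a one-dimensional optical lattice and a harmonic potential. Existing formulas
for this combined trap treat the gas as ideal or use mean-field theory. We
obtain $T_c$ through second order in the scattering length, including critical
fluctuations, at any lattice depth and with all Bloch bands retained. In deep
lattices the mean-field shift diverges as the tunneling energy $J$ goes to zero.
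We replace it by an expression that is uniform in $J$ and contains one scaling
function of $J/\gamma k_BT$, where $\gamma$ is the dimensionless coupling in a
layer. We calculate this function in closed form at large argument, determine
its opposite limit, and bound it in between. For decoupled layers the relative
shift of $T_c$ is $-1.558\,\gamma\ln(0.35/\gamma)+O(\gamma^{3/2})$.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{Introduction}

Optical lattices make it possible to tune the mobility of ultracold bosons, and
with it the onset of superfluidity \cite{Greiner}. A one-dimensional (1D) lattice
cuts a trapped cloud into a stack of layers. As it is made deeper, the gas passes
from three-dimensional (3D) to two-dimensional (2D) behavior and the critical
temperature falls \cite{Burger}. A theory of this transition has to treat the
lattice, the harmonic confinement and the interatomic interaction together.

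Blakie and Wang \cite{Blakie} have studied $T_c$ for an ideal gas in a 3D lattice
with harmonic confinement. For the 1D lattice, L\"u \emph{et al}. \cite{Lu}
derived the ideal-gas estimate
\begin{equation}\label{Lu}
k_BT_c=0.94\,\hbar\overline{\omega}N^{1/3}(m/m^*)^{1/6}.
\end{equation}
Here $N$ is the atom number, $\overline{\omega}$ the geometric mean trap
frequency, and $m^*$ the effective mass. This estimate requires $k_BT_c$ to be
small compared with the bandwidth. Baillie and Blakie \cite{Baillie} added
finite-size, excited-band and first-order mean-field corrections, and found the
interaction correction to be the largest. To our knowledge, theirs is the most
complete analytic result for a combined trap. Interaction shifts in lattices
without a trap were studied in Refs.~\cite{Zobay,Nguyen}.

More is known in two limiting cases. Without a lattice, the first-order shift
\cite{Giorgini} was extended to second order by Arnold and Tom\'a\v{s}ik
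\cite{AT}. Critical fluctuations enter at that order, and their effect has been
measured \cite{Smith}. For a single layer, Prokof'ev \emph{et al}. \cite{PRS}
located the Berezinskii-Kosterlitz-Thouless (BKT) point, and their result has
been combined with mean-field density profiles in traps \cite{Holzmann}. The
effect of weak interlayer coupling is known for the $XY$ model
\cite{Hikami,Kracht}.

In this paper we go beyond mean-field theory for the combined trap. Our first
result, Eqs.~\eqref{muc}--\eqref{Tc}, is $T_c$ through second order in the
scattering length for a lattice of any depth. It extends the matching method of
Ref.~\cite{AT} to periodic potentials. Our second result, Eq.~\eqref{uniform},
covers deep lattices down to zero tunneling, where every finite order of
perturbation theory fails. It contains a scaling function whose large-argument
form, Eq.~\eqref{Philarge}, follows from an exact evaluation of a two-loop
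integral.

These results are asymptotic expansions for a wide trap and weak coupling. Their
errors are fixed by power counting, as in Ref.~\cite{AT}, and we do not claim
mathematical rigor for them. The only numerical inputs are two published Monte
Carlo constants.

The paper is arranged as follows. Section \ref{Critical} treats an arbitrary
lattice depth, and Sec.~\ref{Deep} treats deep lattices. In Sec.~\ref{Experiment}
we identify the regimes reached in the experiment of Ref.~\cite{Lu}.
Section \ref{Conclusion} gives a summary.

\section{CRITICAL TEMPERATURE}
\label{Critical}

We consider atoms of mass $m$ in the potential
\begin{equation}
V=\tfrac12m\omega_\perp^2\rho^2+\tfrac12m\omega_z^2z^2+V_0\sin^2(\pi z/d).
\end{equation}
The scattering length $a>0$ is small compared with the width of a lattice well
and with the thermal wavelength $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$. The
effective range is taken to be of order $a$. We measure energies in units of
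$k_BT$, from the bottom of the lowest band, and lengths in units of $\lambda$.
The contact coupling is then $g=2a/\lambda$.

We take the wide-trap limit, in which the frequencies tend to zero at fixed
$N\overline{\omega}^3$, with $\overline{\omega}^3=\omega_\perp^2\omega_z$. The
harmonic potential then acts as a local shift $-v$ of the chemical potential,
while the lattice is treated exactly. Let $P(\mu)$ be the pressure of the gas in
the lattice alone, and $\mu_c$ its critical chemical potential. Condensation
starts when $\mu=\mu_c$ at the trap center. The volume element is
$(k_BT/\hbar\overline{\omega})^3\,2\sqrt{v/\pi}\,\dd v$, and the density is
$\partial P/\partial\mu$. One integration by parts gives the critical atom number
\begin{equation}\label{LDA}
N_c=\Big(\frac{k_BT}{\hbar\overline{\omega}}\Big)^{3}\I[P(\mu_c-v)],
\quad
\I[F]=\int_0^\infty\!\frac{F(v)\,\dd v}{\sqrt{\pi v}} .
\end{equation}
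Note that $\I[e^{-jv}]=j^{-1/2}$. It remains to find $P$ and $\mu_c$.

\subsection{Pressure}

Let $h\ge0$ be the single-particle Hamiltonian of the lattice and
$K_t(\rr,\rr')=\langle\rr|e^{-th}|\rr'\rangle$. An overbar will denote the
average over a lattice cell. The Bloch functions at zero quasimomentum are
$\varphi_b$, with energies $E_b$ and $\av{|\varphi_b|^2}=1$. The lowest one is
$\varphi=\varphi_0>0$. The ideal gas at chemical potential $-x<0$ has the
propagator
\begin{equation}
G_\tau(\rr,\rr')=\sum_{j=0}^\infty e^{-x(\tau+j)}K_{\tau+j}(\rr,\rr'),
\quad 0<\tau\le1 .
\end{equation}
Its density is $n(\rr)=G_1(\rr,\rr)$, and its pressure is
$P_0=\sum_{j\ge1}e^{-jx}\av{K_j(\rr,\rr)}/j$. Its static density response is the
operator $\chi$ with kernel $\int_0^1G_\tau G_{1-\tau}\,\dd\tau$.

At long times only the bottom of the band contributes, so that
$K_t(\rr,\rr)=\eta\varphi^2t^{-3/2}[1+O(1/t)]$ with $\eta=(m^*/m)^{1/2}$.
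Writing $n_c$ for $n$ at $x=0$, we have for small $x$
\begin{align}
n&=n_c-2\sqrt{\pi x}\,\eta\varphi^2+O(x),\label{nsmall}\\
\chi f&=\sqrt{\pi/x}\,\eta\varphi^2\,\av{\varphi^2f}+O(1).\label{chismall}
\end{align}
Here $f$ is any periodic function. Equation \eqref{chismall} follows from
Eq.~\eqref{nsmall} because a weak potential $f$ shifts the band bottom by
$\av{\varphi^2f}$ and changes the other coefficients smoothly. In particular,
$\chi f$ has a finite limit if $\av{\varphi^2f}=0$.

The Hartree-Fock potential $2gn_c$ raises the band bottom by $2gA$, where
$A=\av{\varphi^2n_c}$. We absorb this shift before expanding, by setting
\begin{equation}
\mu=2gA-x,\qquad U=n-A .
\end{equation}
The unperturbed Hamiltonian is $h+x$, and the perturbation is
$\tfrac g2\psi^{\dagger}\psi^{\dagger}\psi\psi-2gA\psi^\dagger\psi$. Wick's
theorem gives
\begin{equation}\label{P}
P=P_0+g\big(2A\av{n}-\av{n^2}\big)+g^2\big(2\av{U\chi U}+B\big)+\cdots .
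\end{equation}
The diagram with four lines between two vertices is $B$. We shall also need the
corresponding self-energy $\Sigma$, the sunset diagram:
\begin{align}
B&=\frac12\int_0^1\!\dd\tau\,\av{\int\!\dd^3r'\,G_\tau^2G_{1-\tau}^2},\\
\Sigma&=\int_0^1\!\dd\tau\,
\av{\int\!\dd^3r'\,\varphi(\rr)\varphi(\rr')G_\tau^2G_{1-\tau}} .
\end{align}

The time integrals diverge at their ends because
$\int K_\tau^2\,\dd^3r'\simeq(2\tau)^{-3/2}$. The lattice changes this expression
only by a factor $1+O(\tau)$, so the divergence is that of free space. With a
cutoff $\tau_0$, the bare coupling that reproduces $a$ is
$g+g^2/\sqrt{2\tau_0}$. Its second term cancels the divergences of both $B$ and
$\Sigma$. These two integrals are therefore understood with their
$\tau_0^{-1/2}$ terms dropped.

\subsection{Critical chemical potential}
\label{Matching}

At the transition, perturbation theory fails only for static fluctuations of long
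wavelength \cite{Baym}. For these we write
$\psi=\sqrt{2\pi\eta}\,\varphi\,(X_1+iX_2)$ and stretch the $z$ coordinate by
$\eta$. The action becomes that of the isotropic $O(2)$ model,
\begin{equation}\label{O2}
S=\int\!\dd^3r\Big[\frac12(\nabla\bm X)^2+\frac{r_M}{2}\bm X^2
+\frac{u}{24}(\bm X^2)^2\Big],
\end{equation}
with
\begin{equation}
u=96\pi^2\alpha,\qquad \alpha=\frac{a}{\lambda}\,\eta\,\av{\varphi^4}.
\end{equation}
Here $r_M$ is renormalized in the $\overline{\text{MS}}$ scheme at scale $M$.
Arnold and Moore \cite{AM} found that this model is critical at
\begin{equation}\label{R}
r_{M=u/3}=Ru^2,\qquad R=0.001920(2).
\end{equation}
Since this value is already of order $g^2$, relative corrections of order $g$ to
$u$, to $m^*$ or to the field normalization affect $\mu_c$ only at order $g^3$.
Higher operators do not contribute earlier \cite{AT}.

To relate $r_M$ to $\mu$, we calculate the same quantity in both theories, with
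$x$ as the infrared regulator. We choose $\Gamma$, the inverse of the static
propagator in the state $\varphi$. In the full theory,
\begin{equation}
\begin{split}
\Gamma={}&x+2g\av{\varphi^2U}-4g^2\av{\varphi^2\chi U}-2g^2\Sigma\\
&-4g^2\sum_{b\ne0}\frac{|\av{\varphi_b^*U\varphi}|^2}{E_b+x}.
\end{split}
\end{equation}
The term with $\chi$ describes the change of the thermal density caused by the
Hartree-Fock potential. The last term describes the distortion of $\varphi$ by
that potential.

At large stretched distance $r$ the propagator is
$\eta\varphi(\rr)\varphi(\rr')e^{-\sqrt{4\pi x}\,r}/r$. Integrating its cube shows
that $\Sigma$ diverges logarithmically as $x\to0$, and that the limit
\begin{equation}\label{CSigma}
C_\Sigma=\lim_{x\to0}\bigg[\frac{\Sigma}{4\pi(\eta\av{\varphi^4})^2}
+\frac12\ln x\bigg]
\end{equation}
is finite. Because $\av{\varphi^2(n_c-A)}=0$, the quantity
\begin{equation}\label{Q}
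Q=\lim_{x\to0}\av{\varphi^2\chi(n_c-A)}
+\sum_{b\ne0}\frac{|\av{\varphi_b^*n_c\varphi}|^2}{E_b}
\end{equation}
is finite as well. Inserting Eqs.~\eqref{nsmall} and \eqref{chismall}, we get
\begin{equation}\label{Gfull}
\Gamma=x-8\alpha\sqrt{\pi x}-4g^2Q
+32\pi\alpha^2\big(1-C_\Sigma+\tfrac12\ln x\big).
\end{equation}
The omitted terms, of order $gx$ and $g^2\sqrt x\ln x$, belong to the relative
corrections discussed below Eq.~\eqref{R}.

In the model \eqref{O2} we use the squared mass $4\pi x$ in the propagators. The
one-loop tadpole contributes $-u\sqrt{4\pi x}/6\pi$ to $4\pi\Gamma$, and the
two-loop tadpole contributes $u^2/72\pi^2$. The sunset contributes
$-(u^2/72\pi^2)[\ln(M/6\sqrt{\pi x})+\frac12]$ \cite{Farakos}. Thus
\begin{equation}\label{Geff}
\Gamma=\frac{r_M}{4\pi}-8\alpha\sqrt{\pi x}
+32\pi\alpha^2\Big(\frac12-\ln\frac{M}{6\sqrt{\pi x}}\Big).
\end{equation}
The terms $\sqrt x$ and $\ln x$ cancel between Eqs.~\eqref{Gfull} and
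\eqref{Geff}, as they must, leaving
\begin{equation*}
\frac{r_M}{4\pi}=x-4g^2Q
+32\pi\alpha^2\Big(\ln\frac{M}{6\sqrt\pi}+\frac12-C_\Sigma\Big).
\end{equation*}
With Eq.~\eqref{R} we finally obtain $\mu_c=2gA+\mu_2$, where
\begin{equation}\label{muc}
\begin{split}
\mu_2={}&32\pi\alpha^2\Big(\ln\frac{16\pi^{3/2}\alpha}{3}+\frac12
-72\pi^2R-C_\Sigma\Big)\\
&-4g^2Q .
\end{split}
\end{equation}

\subsection{Critical atom number}

We now put $x=v-\mu_2$ in Eq.~\eqref{P}, expand at fixed $v$, and integrate
according to Eq.~\eqref{LDA}. To justify this step we examine small $v$.
Dimensional analysis in the model \eqref{O2} shows that the singular part of the
order-$k$ pressure is $g^kv^{(3-k)/2}$, up to logarithms. It is integrable with
the weight $v^{-1/2}$ for $k\le3$. The nonperturbative region $v\lesssim g^2$ has
a singular pressure of order $g^3$ and a weight of order $g$. It therefore enters
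$N_c$ only at order $g^4$.

Up to terms of order $g^3$ times logarithms, the result is
\begin{equation}\label{Nc}
N_c=\Big(\frac{k_BT}{\hbar\overline{\omega}}\Big)^{3}
\big[Z_{3/2}+(2gA+\mu_2)Z_{1/2}-gY_1+g^2Y_2\big],
\end{equation}
with
\begin{align*}
Z_\nu&=\sum_{j\ge1}j^{-\nu}\,\av{K_j(\rr,\rr)},\\
Y_1&=\sum_{j,k\ge1}(j+k)^{-1/2}\,\av{K_j(\rr,\rr)K_k(\rr,\rr)},\\
Y_2&=\I\big[2\av{U\chi U}+B\big]\quad(\text{at }x=v).
\end{align*}
The integrand of $Y_2$ decays exponentially at large $v$, and it is bounded as
$v\to0$ because $\av{\varphi^2U}=O(\sqrt v)$. All coefficients are thus finite and
are determined by the single-particle problem.

To solve for the temperature, we write $N_c=N_0(T)(1+f_1+f_2)$, where $N_0$ is
the ideal-gas value and
\begin{equation*}
f_1=g\,\frac{2AZ_{1/2}-Y_1}{Z_{3/2}},\qquad
f_2=\frac{\mu_2Z_{1/2}+g^2Y_2}{Z_{3/2}} .
\end{equation*}
Let $N_0(T_0)=N$, let a dot denote $\dd/\dd\ln T$, and put $p=\dot N_0/N_0$.
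Expanding $\ln N_c(T_c)=\ln N$ about $T_0$ gives
\begin{equation}\label{Tc}
\ln\frac{T_c}{T_0}=-\frac{f_1}{p}-\frac1p\bigg(f_2-\frac{f_1^2}{2}
-\frac{f_1\dot f_1}{p}+\frac{\dot pf_1^2}{2p^2}\bigg),
\end{equation}
where the right side is evaluated at $T_0$. The first term is the mean-field
shift, and the rest is the second-order correction.

The derivation used only that the lowest band has a single parabolic minimum. It
therefore also applies to smooth 2D and 3D lattices, with $\eta^2$ replaced by
the product of the three ratios $m_i^*/m$.

For $V_0=0$ we have $\varphi=\eta=1$, $A=\zeta(3/2)$ and $Q=0$, and Eq.~\eqref{P}
is a rearrangement of the pressure of Huang, Yang and Luttinger \cite{HYL}. We
then recover the known terms $-3.426\,a/\lambda$ and
$-[32\pi\zeta(2)/3\zeta(3)](a/\lambda)^2\ln(a/\lambda)$ in $T_c/T_0$
\cite{Giorgini,AT}. A reader who compares Eq.~\eqref{Nc} with Eq.~(3.9) of
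Ref.~\cite{AT} will find one extra term there, $-4\zeta(3/2)^2(a/\lambda)^2$. That
equation truncates a series in $g/\mu$ at a point where $g/\mu$ is of order one.
The shift by $2gA$ sums this series, and the term then does not appear.

\section{DEEP LATTICES}
\label{Deep}

Suppose now that $k_BT$ and $J$ are much smaller than the level spacing
$\hbar\widetilde\omega$ in a well. As in Ref.~\cite{Lu}, we keep only the lowest
band and nearest-neighbor tunneling:
\begin{equation}\label{H}
H=\sum_l\!\int\!\dd^2\rho\,\Big[\frac{|\nabla\psi_l|^2}{4\pi}
+\kappa|\psi_{l+1}-\psi_l|^2+\frac\gamma2|\psi_l|^4\Big].
\end{equation}
Normal ordering is understood. The parameters are
\begin{equation}
\kappa=\frac{J}{k_BT},\qquad \gamma=\sqrt{\frac2\pi}\,\frac a\sigma,\qquad
y=\frac\kappa\gamma,
\end{equation}
with $\sigma=(\hbar/m\widetilde\omega)^{1/2}$. More precisely, $\gamma$ is the 2D
scattering amplitude at energy $k_BT$, which differs from this value at relative
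order $\gamma\ln(\hbar\widetilde\omega/k_BT)$ \cite{Petrov}. We assume
$\gamma\ll1$ and $0\le\kappa\lesssim1$.

The single-particle energy is $e+\varepsilon(q)$, where $e=k^2/4\pi$ and
$\varepsilon=4\kappa\sin^2(q/2)$. The phase-space measure is
$\dd e\,\dd q/2\pi$. With $c_j=e^{-2\kappa j}I_0(2\kappa j)$, the ideal density per
layer is $D(x)=\sum_jc_je^{-jx}/j$. We define
\begin{equation}
S_\nu=\sum_{j\ge1}\frac{c_j}{j^{\nu}},\qquad
W=\I[D^2]=\sum_{j,k\ge1}\frac{c_jc_k}{jk\sqrt{j+k}} .
\end{equation}
Since the pressure now refers to one layer, the prefactor in Eq.~\eqref{LDA}
becomes $\mathcal N=(k_BT/\hbar\overline{\omega})^3\lambda/d$. The ideal gas has
$N_0=\mathcal NS_{5/2}$, which reduces to Eq.~\eqref{Lu} for $\kappa\gg1$.

In the notation of Sec.~\ref{Critical}, we have $g\to\gamma$, $\varphi=1$, $Q=0$,
$A=S_1$ and $\eta=(4\pi\kappa)^{-1/2}$. Hence $32\pi\alpha^2=2\gamma^2/\kappa$.
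For small $\kappa$ one has $S_1=\ln(1/\kappa)+O(\kappa)$, so the mean-field value
$\mu_c=2\gamma S_1$ diverges as $J\to0$. The next term is of relative order $1/y$
up to logarithms. The expansion therefore fails once $y\lesssim1$.

To pass this point, note that for small $\gamma$ and $\kappa$ all strongly
fluctuating modes have energies far below $k_BT$. They are described by the
classical field with energy \eqref{H} and chemical potential $\mu_{\text{cl}}$,
which is the Lawrence-Doniach model \cite{LD}. We give it an in-plane cutoff
$e<\Lambda$. The only divergent self-energy diagram is the tadpole,
\begin{equation*}
D_{\text{cl}}(x)=\int\frac{\dd q}{2\pi}\ln\frac{\Lambda}{x+\varepsilon}
=D(x)+\ln\Lambda+O(x+\kappa).
\end{equation*}
As for a single layer \cite{PRS}, matching then gives
$\mu_{\text{cl}}=\mu+2\gamma\ln\Lambda$.

Rescaling $\rho$ by $\gamma^{-1/2}$ leaves only $y$, $\Lambda/\gamma$ and
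$\mu_{\text{cl}}/\gamma$ in the classical energy. Its critical point is therefore
\begin{equation}\label{Phidef}
\mu_{\text{cl},c}=2\gamma[\ln(\Lambda/\kappa)+\Phi(y)],
\end{equation}
which defines a universal function $\Phi$. Keeping the quantum tadpole in full,
we have
\begin{equation}\label{mucscaling}
\mu_c=2\gamma[S_1+\Phi(y)]+O(\gamma^2L^2),
\end{equation}
where $L=1+|\ln(\gamma+\kappa)|$. The error comes from two-loop diagrams with
nonzero frequencies, in which each loop supplies at most a factor $L$.
Mean-field theory corresponds to $\Phi=0$.

\subsection{Coupled layers}

For $y\gg1$ the function $\Phi$ follows from Eq.~\eqref{muc}, once $C_\Sigma$ is
known for the classical model. The sunset integral is
\begin{equation}
\Sigma=\int\frac{\dd q_1\dd q_2}{(2\pi)^2}\,
\mathcal T(\varepsilon_1+x,\varepsilon_2+x,\varepsilon_3+x),
\end{equation}
where $\varepsilon_i=\varepsilon(q_i)$, $q_3=-q_1-q_2$, and $\mathcal T$ is the
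planar sunset. We split the $q_1$ integral at $|q_1|=q_0$, with
$\Delta\equiv\sqrt{x/\kappa}\ll q_0\ll1$.

For $|q_1|>q_0$ we may set $x=0$. Then
$\mathcal T=\int_0^\infty\Pi(e)\,\dd e/(e+\varepsilon_1)$, with the planar bubble
\begin{equation*}
\Pi=\int_0^1\!\frac{\dd w}{w(1-w)e+w\varepsilon_2+(1-w)\varepsilon_3}
=\frac{t}{\sqrt{\varepsilon_2\varepsilon_3}\,\sinh t}.
\end{equation*}
The variable $t$ is defined by
$2\sqrt{\varepsilon_2\varepsilon_3}\cosh t=e+\varepsilon_2+\varepsilon_3$, so that
$\Pi\,\dd e=2t\,\dd t$.

Put $q_{1,2}=2\theta_{1,2}$ with $0<\theta_{1,2}<\pi$, and suppose first that
$\theta_3=\pi-\theta_1-\theta_2$ is positive. It is known that planar two-loop
integrals are governed by the triangle whose sides are the three masses
\cite{Davydychev}. Here those sides are
$\sqrt{\varepsilon_i}=2\sqrt\kappa\sin\theta_i$, so the angles of the triangle are
the $\theta_i$ themselves. The law of cosines gives
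\begin{equation}
\mathcal T=\frac{1}{4\kappa\sin\theta_2\sin\theta_3}
\int_{|t_0|}^\infty\frac{t\,\dd t}{\cosh t-\cos\theta_1},
\end{equation}
with $t_0=\ln(\sin\theta_2/\sin\theta_3)$.

At fixed $\theta_1=\theta$ we have
$\dd t_0=\sin\theta\,\dd\theta_2/(\sin\theta_2\sin\theta_3)$, and $t_0$ runs over
the real line. Therefore
\begin{equation*}
\begin{split}
\int_0^{\pi-\theta}\frac{\dd\theta_2}{\pi}\,\mathcal T
&=\frac{1}{2\pi\kappa\sin\theta}\int_0^\infty\frac{t^2\,\dd t}{\cosh t-\cos\theta}\\
&=\frac{\theta(\pi-\theta)(2\pi-\theta)}{6\pi\kappa\sin^2\theta}.
\end{split}
\end{equation*}
In the last step we used
$\sin\theta/(\cosh t-\cos\theta)=2\sum_je^{-jt}\sin j\theta$ and
$\sum_jj^{-3}\sin j\theta=\theta(\pi-\theta)(2\pi-\theta)/12$. The region
$\theta_1+\theta_2>\pi$ gives the same expression with $\theta\to\pi-\theta$.
Adding the two, we find
\begin{equation}
\int\frac{\dd q_2}{2\pi}\,\mathcal T=\frac{\theta(\pi-\theta)}{2\kappa\sin^2\theta}.
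\end{equation}
We integrate twice by parts and use
$\int_0^{\pi/2}\ln\sin\theta\,\dd\theta=-\frac\pi2\ln2$. For small $q_0$ this gives
\begin{equation}\label{outer}
\kappa\Sigma_>=\frac1\pi\int_{q_0/2}^{\pi/2}
\frac{\theta(\pi-\theta)}{\sin^2\theta}\,\dd\theta\simeq1-\ln q_0 .
\end{equation}

For $|q_1|<q_0$ the dispersion may be taken as parabolic, with an error
$O(q_0\ln q_0)$ in $\kappa\Sigma$. We rescale the in-plane momenta so that each
propagator is $1/[\kappa(k^2+\Delta^2)]$, where $k$ is now a 3D momentum. The
measure becomes $4\pi\kappa\,\dd^3k/(2\pi)^3$. The 3D bubble is
$\arctan(k/2\Delta)/4\pi k$, and the fraction of a sphere with $|k_z|<q_0$ is
$\min(1,q_0/k)$. Hence
\begin{equation}\label{inner}
\begin{split}
\kappa\Sigma_<&=\frac2\pi\int_0^\infty
\frac{k\arctan(k/2\Delta)}{k^2+\Delta^2}\min\Big(1,\frac{q_0}{k}\Big)\dd k\\
&\simeq\ln\frac{q_0}{3\Delta}+1,
\end{split}
\end{equation}
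where we used
$\int_0^\infty k\arctan(2\Delta/k)\,\dd k/(k^2+\Delta^2)=\frac\pi2\ln3$.

The cutoff $q_0$ cancels in the sum of Eqs.~\eqref{outer} and \eqref{inner}, and
$\kappa\Sigma=2-\ln3\Delta$. Thus $C_\Sigma=2-\ln3+\frac12\ln\kappa$. Inserting
this and $\alpha=\gamma/(4\sqrt{\pi\kappa})$ into Eq.~\eqref{muc}, we obtain
\begin{equation}\label{Philarge}
\begin{gathered}
\Phi(y)=-\frac{\ln y+C}{y}+O\Big(\frac{\ln y}{y^2}\Big),\\
C=\tfrac32+72\pi^2R-\ln4\pi=0.333(2).
\end{gathered}
\end{equation}
This form reproduces the term $(2\gamma^2/\kappa)\ln\gamma$ of Eq.~\eqref{muc} for
every $\kappa$. Equation \eqref{mucscaling} therefore remains valid up to
$\kappa\sim1$.

\subsection{Weakly coupled layers}

At $\kappa=0$ the critical point is the BKT point. In our units the result of
Ref.~\cite{PRS} reads
\begin{equation}\label{BKT}
\mu_c=2\gamma\ln\frac{\xi_\mu}{2\pi\gamma},\qquad \xi_\mu=13.2(4).
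\end{equation}

For general $y$ we use correlation inequalities. If the cutoff is imposed by a
square grid in each plane, the classical model is a nearest-neighbor ferromagnet
of two-component $|\psi|^4$ spins. Let $G_{12}=\langle\psi_1\psi_2^*\rangle$, and
define the normal phase by a finite susceptibility $\mathcal X$, the spatial
integral of $G$. Three rigorous properties of such a model are known:

(i) $G$ does not decrease when $\mu_{\text{cl}}$ is increased, or when $\kappa$ is
increased at fixed $\mu_{\text{cl}}-2\kappa$ \cite{Ginibre}.

(ii) $\langle\psi_1\psi_2\psi_3^*\psi_4^*\rangle\le G_{13}G_{24}+G_{14}G_{23}$
\cite{Gaussian}.

(iii) In the normal phase the Fourier transform obeys
$\widehat G\le1/(e+\varepsilon)$ \cite{FSS}.

Their consequences below do not depend on the grid spacing, so they carry over to
$\Phi$.

By (i), $\mu_{\text{cl},c}-2\kappa$ is a nonincreasing function of $\kappa$. By
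Eq.~\eqref{Phidef}, the combination $\Phi(y)-\ln y-y$ is then nonincreasing in
$y$. It cannot exceed its value for a single layer, which is $\ln(\xi_\mu/2\pi)$.

Next we differentiate $\mathcal X$ at fixed $\mu_{\text{cl}}-2\kappa$. This
inserts the interlayer bonds $\psi_l^*\psi_{l+1}+\text{c.c.}$ into the
correlation function, and (ii) gives $\dd\mathcal X/\dd\kappa\le2\mathcal X^2$.
Hence $1/\mathcal X(\kappa)\ge1/\mathcal X(0)-2\kappa$, and every point of the 2D
normal phase stays normal for small enough $\kappa$. Together with the preceding
bound this shows that
\begin{equation}\label{Phismall}
\lim_{y\to0}[\Phi(y)-\ln y]=\ln\frac{\xi_\mu}{2\pi}=0.74(3).
\end{equation}
From the $XY$ model one expects a slow approach to this limit, with corrections
of order $1/\ln^2y$ \cite{Hikami,Kracht}.

Finally, integration by parts with respect to $\psi$ gives
\begin{equation*}
\mu_{\text{cl}}\langle|\psi|^2\rangle-\gamma\langle|\psi|^4\rangle
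=\int\frac{\dd e\,\dd q}{2\pi}\big[(e+\varepsilon)\widehat G-1\big].
\end{equation*}
In the normal phase the right side is not positive, by (iii). By (ii),
$\langle|\psi|^4\rangle\le2\langle|\psi|^2\rangle^2$. Using (iii) once more, we get
$\mu_{\text{cl}}\le2\gamma\langle|\psi|^2\rangle\le2\gamma\ln(\Lambda/\kappa)$
throughout that phase. This means that $\Phi\le0$. For all $y>0$ we thus have
\begin{equation}\label{bounds}
\Phi(y)\le\min\Big\{0,\ \ln\frac{\xi_\mu y}{2\pi}+y\Big\}.
\end{equation}

\subsection{Uniform formula}

It remains to integrate over the trap. We write
\begin{equation}
P(\mu_c-v)=P_0(v)+\mu_cD(v)-\gamma D(v)^2+\mathcal E(v)
\end{equation}
and estimate $\I[\mathcal E]$. For $y\gg1$, Eq.~\eqref{Nc} shows that its leading
term is $\gamma^2Y_2$. At small $\kappa$ the integrand of $Y_2$ is $1/\kappa$ times
a function of $v/\kappa$, which decays as $(\kappa/v)\ln^2(v/\kappa)$. Hence
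$Y_2=O(\kappa^{-1/2})$.

For $y\lesssim1$ we note that $\mathcal E$ is the pressure produced by
\begin{equation*}
\tfrac\gamma2:\!|\psi|^4\!:+\,(2\gamma D-\mu_c):\!|\psi|^2\!:,
\end{equation*}
where the colons denote Wick ordering with respect to the ideal gas at $x=v$. The
large logarithms cancel in $2\gamma D-\mu_c$, and the classical diagrams generated
by this perturbation are ultraviolet finite. For $v\ll1$, scaling then gives
$\mathcal E=\gamma f(v/\gamma,y)$.

For $v\gg\gamma$, second-order perturbation theory gives
$f=O[(\gamma/v)\ln^2(v/\gamma)]$. For $v\ll\gamma$ the exact pressure is finite,
so $f$ grows at most as $\ln^2(v/\gamma)$, through the subtracted terms. Both ends
are integrable with the weight $v^{-1/2}$. The region $v\gtrsim1$ adds only
$O(\gamma^2L^2)$. Therefore $\I[\mathcal E]=O(\gamma^{3/2})$.

Combining the two cases with Eq.~\eqref{mucscaling}, we arrive at
\begin{equation}\label{uniform}
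\begin{split}
\frac{N_c}{\mathcal N}={}&S_{5/2}+2\gamma[S_1+\Phi(y)]S_{3/2}-\gamma W\\
&+O\big(\gamma^2/\sqrt{\gamma+\kappa}\,\big),
\end{split}
\end{equation}
uniformly for $0\le\kappa\lesssim1$. At $\kappa=0$ the square bracket is to be
read as $\ln(\xi_\mu/2\pi\gamma)$.

For small $\kappa$ the sums can be removed. We have
$S_{5/2}=\zeta(\frac52)-2\kappa\zeta(\frac32)+O(\kappa^{3/2})$. In
$\I[\mu_cD-\gamma D^2]$ we may replace $D$ by its value at $\kappa=0$. The two
differ appreciably only for $v\lesssim\kappa$, where the logarithms of $\gamma$
again cancel, so the error is $O[(\gamma+\kappa)^{3/2}]$. Then
$S_{3/2}\to\zeta(\frac32)$ and
\begin{equation*}
W\to W_0=2\sum_{j\ge2}j^{-3/2}\sum_{k<j}\frac1k=9.364 .
\end{equation*}
Let $T_*$ be the ideal-gas critical temperature of decoupled layers, defined by
$N=\zeta(\frac52)\mathcal N(T_*)$. Since $\mathcal N\propto T^{5/2}$, we get
\begin{equation}\label{Tcdeep}
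\begin{split}
\frac{T_c}{T_*}={}&1-\frac{4\zeta(\frac32)}{5\zeta(\frac52)}
\bigg\{\gamma\Big[\ln\frac1\kappa+\Phi(y)-\frac{W_0}{2\zeta(\frac32)}\Big]
-\kappa\bigg\}\\
&+O\big[(\gamma+\kappa)^{3/2}\big],
\end{split}
\end{equation}
with $\kappa$ evaluated at $T_*$. The prefactor equals $1.558$, and
$W_0/2\zeta(\frac32)=1.792$. For $J\to0$, Eq.~\eqref{Phismall} gives
\begin{equation}\label{Tczero}
\frac{T_c}{T_*}=1-1.558\,\gamma\ln\frac{0.35(1)}{\gamma}+O(\gamma^{3/2}).
\end{equation}

Two conclusions hold at every $y$, to the accuracy of Eq.~\eqref{Tcdeep}. Because
$\Phi\le0$, the mean-field shift is an upper bound on the suppression of $T_c$.
Because $\Phi-\ln y-y$ is nonincreasing, $T_c$ does not decrease with $J$ at fixed
$\gamma$, and Eq.~\eqref{Tczero} is a lower bound on it.

\section{EXPERIMENTAL PARAMETERS}
\label{Experiment}

Table \ref{Table} lists the parameters of the four $^{87}$Rb samples shown in
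Fig.~5 of Ref.~\cite{Lu}. We use $d=400\,\text{nm}$, $a=5.3\,\text{nm}$,
$\sigma=d/\pi s^{1/4}$ and $J=(4/\sqrt\pi)E_rs^{3/4}e^{-2\sqrt s}$. Here
$s=V_0/E_r$, and the recoil energy is $E_r=k_B\times172\,\text{nK}$.

\begin{table}[h]
\caption{Parameters at the ideal-gas critical temperatures $T$ quoted in
Ref.~\cite{Lu}. The first entry for $\Phi$ is from Eq.~\eqref{Philarge}, and the
others are from Eq.~\eqref{bounds}.}
\label{Table}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$s$ & $T$ (nK) & $\kappa$ & $\gamma$ & $y$ & $S_1$ & $\Phi$\\
\hline
5.6  & 55.9 & 0.22   & 0.051 & 4.4   & 1.71 & $\approx-0.4$\\
11.2 & 51.1 & 0.058  & 0.061 & 0.95  & 2.91 & $\le0$\\
16.7 & 63.0 & 0.014  & 0.067 & 0.21  & 4.26 & $\lesssim-0.6$\\
20   & 76.5 & 0.0063 & 0.070 & 0.089 & 5.08 & $\lesssim-1.6$\\
\end{tabular}
\end{ruledtabular}
\end{table}

All four samples have $\kappa<1$, which is outside the range of Eq.~\eqref{Lu}.
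They span the whole crossover in $y$, and for three of them the expansion about
mean-field theory does not apply. At $s=20$ the interaction term of
Eq.~\eqref{Tcdeep} would be $-0.36$ with $\Phi=0$. Equation \eqref{bounds} limits
its magnitude to $0.19$, about half as much.

These numbers are only indicative. Since $\sqrt\gamma\approx0.25$, the omitted
terms are substantial, and finite-size corrections are not included. A
quantitative test would need a weaker interaction and accurate thermometry.

\section{CONCLUSION}
\label{Conclusion}

We have calculated the critical temperature of a Bose gas in a combined trap
beyond mean-field theory. At any fixed lattice depth, Eqs.~\eqref{muc}--\eqref{Tc}
give $T_c$ through second order in the scattering length, in terms of
single-particle quantities and one universal constant. For deep lattices,
Eq.~\eqref{uniform} holds uniformly down to zero tunneling and removes the
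logarithmic divergence of the mean-field shift. Its scaling function is known
explicitly at both ends, through Eqs.~\eqref{Philarge} and \eqref{Phismall}.

At intermediate $y$ we have only the bound \eqref{bounds} and the monotonicity of
$\Phi-\ln y-y$. The values of $\Phi$ there could be obtained from a simulation of
the classical layered model, and would then apply to any atomic species and
harmonic trap in the weak-coupling regime.

\end{document}
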